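# A Cube-Root Barrier for Rank-Based Inference in the Accelerated Failure Time Model with Interval-Censored Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how accurately a treatment effect can be estimated when each failure time is known only to lie between two clinic visits, and the unknown visit process may depend on treatment. Under boundedness conditions alone, the semiparametric information is bounded away from zero. We show that the minimax rate in the accelerated failure time model is nevertheless $n^{-1/3+o(1)}$. The lower bound holds near every smooth design with separated visits, and it extends to the proportional hazards and proportional odds models. No rank test can both keep its level over such designs and detect root-$n$ shifts, even when the errors are normal. We then identify two ways to recover the root-$n$ rate. The first is smoothness of the error density, for which the threshold is Hölder order $1/2$. Below it the rate is impossible, and above it we construct an efficient estimator. The second is to record the first and last visit times, although they do not enter the likelihood.

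## 1. Introduction

Interval-censored responses arise whenever an event can be detected only at periodic examinations. The usual record for a subject is the *bracket*: the last visit before the event and the first visit after it. Let $T$ be the failure time and $X$ a treatment indicator. The accelerated failure time (AFT) model is
$$\log T=\beta X+\varepsilon, \tag{1.1}$$
where $\varepsilon$ is independent of $X$ and has an unknown distribution function $F$.

Under right-censoring, rank methods give root-$n$ inference for $\beta$ without a model for the censoring process (Tsiatis, 1990; Jin et al., 2003). A counterpart for interval-censoring has been sought since Peto and Peto (1972) and Finkelstein (1986). Sun, Zhao and Zhao (2005) developed generalized log-rank tests, and Zhu et al. (2008) considered unequal censoring. Fay and Shih (2012) examined the level of bracket-based log-rank tests when visits depend on treatment. They obtained asymptotic validity of a score test for a bounded number of distinct visit times. Choi, Choi and Bandyopadhyay (2025) proposed Gehan and log-rank estimators for data containing some exact failure times. They left open both efficient estimation and rank regression without exact observations.

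Existing root-$n$ theory uses regularity of the visit process. Geskus and Groeneboom (1999) allow arbitrarily close visits with a smooth joint density. Zeng, Mao and Lin (2016) prove efficiency of maximum likelihood in transformation models with separated, smoothly distributed visits. Their Remark 1 notes that visits outside the bracket need not be recorded, since they do not contribute to the likelihood. Related AFT methods are given by Tian and Cai (2006), Gao, Zeng and Lin (2017), and Groeneboom and Hendrickx (2018). Polyanskiy and Wu (2019) characterize minimax rates for linear functionals under a fixed visit distribution.

In this article, we ask whether such regularity can be dispensed with, as it can under right-censoring. The answer is no. From brackets alone, the optimal rate for $\beta$ is $n^{-1/3+o(1)}$, essentially the rate for estimating the whole function $F$. The same barrier applies to rank tests however smooth $F$ may be. We also find the degree of smoothness that restores efficiency for procedures not confined to ranks.

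Ritov and Bickel (1990) showed that information bounds need not be attainable. Robins and Ritov (1997) showed that likelihood-based procedures can fail because they ignore an ancillary mechanism. Robins et al. (2009) obtained minimax lower bounds for missing data with rough propensity and regression functions. To our knowledge, no such result was available for interval-censored regression, where the nuisance parameter is a single Lipschitz distribution function. We borrow moment matching from Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). The main new step is the construction of one linear family of bracket distributions that passes alternately through the null and the alternative hypothesis.

Section 2 explains the obstruction with a small example. Section 3 gives the model, the estimators and the main results, and Section 4 concludes. All proofs are in the Supplementary Material that follows.

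## 2. Motivation

Suppose that controls are examined at time 1 and treated subjects at time 2. Write $1-$, $1+$, $2-$ and $2+$ for the possible left- and right-censored records. The only pair from different groups whose order is known is $(1-,2+)$. The statistic of Gehan (1965) therefore has a nonzero mean even when the two failure time distributions coincide. A valid comparison has to adjust for the visit process.

The information for this adjustment comes from a conservation law: every visit closes one interval and opens another. Let $p$ be the bracket density in a group with distribution function $F$, and let visits lie in $[0,1]$. Then
$$\frac{p(-\infty,t)}{F(t)}-\frac{p(t,\infty)}{1-F(t)}=\int_t^1\frac{p(t,v)}{F(v)-F(t)}\,dv-\int_0^t\frac{p(u,t)}{F(t)-F(u)}\,du. \tag{2.1}$$
With one visit per subject, the right side vanishes and $F(t)$ is a ratio of observable densities.

Repeat visits at distance of order $\ell$ contribute a term of order $\ell$ to the right side. To evaluate that term, one must know increments of $F$ over distance $\ell$ with small relative error. This becomes impossible for $\ell$ just below $n^{-1/3}$. The heuristic suggests an error of nearly $n^{-1/3}$, and our lower bound shows that no other method avoids it.

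## 3. Proposed Methods

### 3.1 Mixed-case interval-censored data

Let $P(X=1)=1/2$, $Y=\log T$ and $F_x=F(\cdot-\beta x)$. On the log scale, a subject has a random number $K\ge1$ of visits $W_1<\dots<W_K$ in $[0,1]$, independent of $Y$ given $X$. Put $W_0=-\infty$ and $W_{K+1}=\infty$. Let $(U,V]$ be the interval $(W_i,W_{i+1}]$ containing $Y$. The data are $n$ independent copies of $(X,U,V)$.

A bracket $e=(u,v)$ has the form $(-\infty,t)$, $(t,\infty)$, or $0\le u<v\le1$. Each of these three sets carries Lebesgue measure. The *visit intensity* $k_x(e)$ is the density of the expected counting measure of the $K+1$ intervals, given $X=x$.

Write $\nabla h(u,v)=h(v)-h(u)$. Distribution functions equal 0 at $-\infty$ and 1 at $\infty$. Other functions are set to zero at $\pm\infty$ unless stated otherwise. Given $X=x$, the bracket has density
$$p_x=k_x\nabla F_x. \tag{3.1}$$
For a bounded function $k$ of the bracket, define
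$$\operatorname{div}k(t)=k(-\infty,t)+\int_0^tk(u,t)\,du-\int_t^1k(t,v)\,dv-k(t,\infty).$$
Equation (2.1) says that $\operatorname{div}k_x=0$. Fubini's theorem gives, for $h$ vanishing at $\pm\infty$,
$$\int k\,\nabla h\,de=\int_0^1h\operatorname{div}k\,dt. \tag{3.2}$$

Fix $M\ge10$ and $J=[-1/2,3/2]$. We use the following conditions.

- **(C1)** $|\beta|\le1/4$.
- **(C2)** On $J$, $F$ has a density $f$ with $M^{-1}\le f\le M$, and $M^{-1}\le F\le1-M^{-1}$.
- **(C3)** For $x=0,1$, $k_x\le M$ and $k_x(-\infty,t)+k_x(t,\infty)\ge M^{-1}$ on $[0,1]$.
- **(C4)** $|f(t)-f(t')|\le M|t-t'|^s$ on $J$.

Let $\Theta_0$ be the set of $\theta=(\beta,F,k)$ satisfying (C1)–(C3). For $0<s\le1$, let $\Theta_s$ be the subset satisfying (C4). Condition (C3) requires each time point to be covered by a first or a last visit. It imposes neither smoothness nor separation.

The scores for $F$ are $\nabla H(\cdot-\beta X)/\nabla F_X$ with $H$ Lipschitz. Let $\mathcal V$ be their closure in $L_2(P)$. The score for $\beta$ is $\dot\ell=-X\nabla f(\cdot-\beta X)/\nabla F_X$. By (3.2), the scores for $k$ are orthogonal to both. The efficient information (Bickel et al., 1993) is therefore
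$$\mathcal I=\inf_{v\in\mathcal V}E(\dot\ell-v)^2.$$
When $\dot\ell\in L_2(P)$, as holds for $s>0$, the efficient score $\ell^*$ is the residual of $\dot\ell$ from $\mathcal V$. Counting only unbounded brackets gives
$$\mathcal I\ge c\inf_H\int_{1/4}^{3/4}\{H^2+(H+f)^2\}\ge c'>0\quad\text{throughout }\Theta_0. \tag{3.3}$$

We call $\theta^\circ=(\beta^\circ,G,k^\circ)$ a *smooth point* if:

- (C1)–(C3) hold with a positive margin;
- $g=G'$ is Lipschitz on $J$;
- each $k_x^\circ$ is Lipschitz on the three sets of brackets and vanishes when $v-u$ is below some positive constant.

For large $M$, examples include normal, logistic and extreme value errors, combined with current status data or a smooth design with two separated visits. Let $\mathcal N_\eta$ be the set of $\theta\in\Theta_0$ for which $|\beta-\beta^\circ|$, $\sup_J|F-G|$, $\sup_J|f-g|$ and $\sup|k_x-k_x^\circ|$ are all at most $\eta$.

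### 3.2 Estimation

For $\Theta_0$ we use $\hat\beta_{\rm ML}$, obtained by maximizing $\prod_i\nabla F(\cdot-bX_i)(U_i,V_i)$ over $|b|\le1/4$ and all distribution functions $F$.

For $s>1/2$ we correct a pilot estimator by averaged stochastic approximation (Polyak and Juditsky, 1992). As in Newey and Robins (2018), the correction is undersmoothed and computed on a separate sample. Choose $1/(2+2s)<\kappa<1/3$ and set
$$N=\lfloor n^\kappa\rfloor,\quad\lambda=(nN^3)^{-1/2},\quad n_0=\lceil\lambda^{-1}\log^2n\rceil,\quad n_1=\lfloor n/\log n\rfloor.$$
Let $\mathcal C$ be the set of pairs $(b,F)$ satisfying (C1), (C2) and (C4).

Given $(\tilde\beta,\tilde F)\in\mathcal C$, put $D=[0,1]\cup[-\tilde\beta,1-\tilde\beta]$. Let $\Pi$ denote linear interpolation on $N$ equal cells of $D$. Consider vectors $\omega=(b,H)$, with $H$ in the range of $\Pi$ and $|\omega|^2=b^2+\int_DH^2$. Each observation defines a vector $S$ by
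$$\langle S,\omega\rangle=\frac{\nabla(H-bX\,\Pi\tilde f)(\cdot-\tilde\beta X)}{\nabla\tilde F(\cdot-\tilde\beta X)}(U,V).$$
On a subsample of size $n'$, run
$$\omega_0=0,\qquad\omega_i=\omega_{i-1}+\lambda S_i(1-\langle S_i,\omega_{i-1}\rangle). \tag{3.4}$$
Let $\bar\omega=(\bar b,\bar H)$ be the average of $\omega_{n_0},\dots,\omega_{n'-1}$. We call $(\tilde\beta+\bar b,\tilde F+\bar H)$ the *update* of the pilot. The estimator uses disjoint subsamples as follows.

*Step 1.* Maximize the likelihood over $\mathcal C$ on $n_1$ observations, obtaining $(\tilde\beta,\tilde F)$.

*Step 2.* Compute five updates of this pilot, each on $n_1$ observations. Project each updated $F$, in $L_2(D)$, on the possibly discontinuous piecewise linear functions with $\lceil n^{1/4}\rceil$ equal cells. Take their pointwise median. Let $\tilde F_2$ be a function satisfying (C2) and (C4) that is closest to this median in $L_4(D)$.

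*Step 3.* Update $(\tilde\beta,\tilde F_2)$ on the remaining observations. The first component is $\hat\beta$.

### 3.3 Asymptotic properties

Write $\delta_n=n^{-1/3}\exp\{-C(\log n)^{1/2}\}$, where $C$ may depend on the smooth point and on $\eta$. Infima over $\check\beta$ refer to all estimators based on the brackets and covariates.

**Theorem 1.** *(a) For every smooth point and every $\eta>0$, there is $C$ such that*
$$\liminf_n\ \inf_{\check\beta}\ \sup_{\theta\in\mathcal N_\eta}P_\theta(|\check\beta-\beta|\ge\delta_n)\ge1/2.$$
*If $k^\circ$ is a current status design, this remains true when $K\le2$ is imposed.*

*(b) $\sup_{\theta\in\Theta_0}P_\theta(|\hat\beta_{\rm ML}-\beta|>n^{-1/3}\log n)\to0$.*

**Theorem 2.** *For every sequence of estimators $\check\beta_n$, each $\mathcal N_\eta$ contains a fixed $\theta$, with continuous $f$ and $k_x$, such that*
$$\limsup_nP_\theta\big(|\check\beta_n-\beta|\ge n^{-1/3}\exp\{-(\log n)^{2/3}\}\big)\ge1/4.$$

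Theorem 1 identifies the minimax exponent as $1/3$. Theorem 2 shows that the failure is more than a lack of uniformity. Despite (3.3), no estimator is root-$n$ consistent at every point of the model.

A *rank test* is a possibly randomized test that depends only on the covariates and the ordering of the $2n$ bracket endpoints. This covers Gehan's test, weighted log-rank tests based on the estimator of Turnbull (1976), and their permutation versions.

**Theorem 3.** *Let $(0,G,k^\circ)$ be a smooth point and let $\eta>0$. There is $C$ for which (a) and (b) hold, with $k$ ranging over visit intensities satisfying $\sup|k_x-k_x^\circ|\le\eta$.*

*(a) For all rank tests $\phi_n$ and all $0<b_n\le\delta_n$,*
$$\inf_kE_{(b_n,G,k)}\phi_n\le\sup_kE_{(0,G,k)}\phi_n+o(1).$$

*(b) The lower bound of Theorem 1(a) holds in the transformation model $\Psi(Y)=\beta X+\varepsilon$, where $\varepsilon\sim G$ is known and $\Psi$ is unknown with $|\Psi'-1|\le\eta$.*

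*(c) There are a constant $C'$ and a rank test with the following properties, uniformly over $\Theta_0$. Its rejection probability tends to 0 when $\beta=0$, and to 1 when $|\beta|\ge C'n^{-1/3}\log n$.*

In part (a) the error distribution is fixed and may be normal. A rank test that keeps its level thus has no guaranteed power against shifts far larger than $n^{-1/2}$. Extreme value and logistic choices of $G$ in part (b) give the proportional hazards and proportional odds models.

**Theorem 4.** *(a) If $0<s<1/2$, there is $c>0$ such that*
$$\liminf_n\ \inf_{\check\beta}\ \sup_{\theta\in\Theta_s}P_\theta\big(|\check\beta-\beta|\ge c\,n^{-(2+2s)/(5+2s)}\big)\ge1/4.$$

*(b) If $1/2<s\le1$, then $n^{1/2}(\hat\beta-\beta)$ is bounded in probability uniformly over $\Theta_s$. At every $\theta\in\Theta_s$,*
$$n^{1/2}(\hat\beta-\beta)=n^{-1/2}\sum_{i=1}^n\mathcal I^{-1}\ell^*(X_i,U_i,V_i)+o_P(1)\rightsquigarrow N(0,\mathcal I^{-1}).$$

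The exponent in (a) is below $1/2$ exactly when $s<1/2$, so the threshold is sharp. Part (b) needs no smoothness of the visit intensity or of the least favorable direction.

**Theorem 5.** *If $W_1$ and $W_K$ are also recorded, some estimator is root-$n$ consistent uniformly over $\Theta_0$.*

The additional times leave the likelihood for $(\beta,F)$ unchanged up to a constant factor. Any procedure that uses the data only through this likelihood is therefore still subject to Theorems 1 and 2.

## 4. Conclusions

Root-$n$ rank inference that is valid under an unrestricted censoring process does not extend from right-censored data to brackets. Some further ingredient is required, such as a restriction on the visits, smoothness of $F$ used through more than ranks, or a record of other visit times. The last of these is often inexpensive to obtain.

Our lower bounds use a vanishing fraction of subjects with two close visits. They do not apply when a minimum gap between visits is enforced, and so they do not conflict with the results cited in Section 1. They carry over to any regression model containing the two-sample problem. The upper bounds are proved for a binary covariate, and Theorem 4(b) takes $s$ and $M$ as known. The case $s=1/2$, the exact exponent for $0<s<1/2$, and the subpolynomial factor in Theorem 1 remain open.

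## Supplementary Material

Constants $c$ and $C$ may change from line to line. Put $|e|=v-u$ for bounded brackets and $|e|=1$ otherwise. Under (C2), $\nabla F_x\asymp|e|$.

### S1. Two preliminary lemmas

**Lemma 1.** *Let $k\ge0$ be bounded, with $k(-\infty,t)+k(t,\infty)\ge c>0$.*

*(a) It is a visit intensity if and only if $\operatorname{div}k=0$ and $\int k(-\infty,t)\,dt=1$. Two visits suffice if, in addition, $k(-\infty,t)\ge\int_t^1k(t,v)\,dv$ for all $t$.*

*(b) Suppose $|\operatorname{div}k|\le c/2$, and put $r=\operatorname{div}k/\{k(-\infty,\cdot)+k(\cdot,\infty)\}$. Multiply $k(-\infty,t)$ by $1-r(t)$ and $k(t,\infty)$ by $1+r(t)$, and normalize. The result $k^\flat$ is a visit intensity. If $F$ satisfies (C2), then*
$$\chi^2\Big(k^\flat\nabla F,\ k\nabla F\big/\!\int k\nabla F\Big)\le C\int(\operatorname{div}k)^2.$$

*Proof.* (a) Necessity is the conservation law. For sufficiency, let $o(t)=k(t,\infty)+\int_t^1k(t,v)\,dv$, which is at least $c/2$. Generate visits by a Markov chain with initial density $k(-\infty,\cdot)$ and transition density $k(t,\cdot)/o(t)$.

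The density of the expected number of visits is the minimal nonnegative solution of
$$h(t)=k(-\infty,t)+\int_0^th(u)k(u,t)/o(u)\,du.$$
The function $o$ also solves this Volterra equation, whose kernel is bounded. Hence $h=o$, and the chain has intensity $k$. In the two-visit case, use density $k(u,v)$ for two visits and $k(-\infty,t)-\int_t^1k(t,v)\,dv$ for a single visit.

(b) The multiplication cancels the divergence. The ratio of the two densities is $(1+\tilde r)/E(1+\tilde r)$, where $\tilde r\in\{0,\pm r\}$ and $|\tilde r|\le1/2$. The $\chi^2$ divergence is therefore at most $4E\tilde r^2$. ∎

By (3.2), $\int k\nabla F=\int k(-\infty,t)\,dt$ for every distribution function $F$ whenever $\operatorname{div}k=0$.

**Lemma 2.** *Let $\mathcal F$ be a class of pairs of nondecreasing functions from $[0,1]$ to $[0,1]$ that contains the true pair $(F_0,F_1)$. Suppose its $L_2$ bracketing entropy at radius $\epsilon$ is at most $C\epsilon^{-1/(1+s)}$. With probability tending to one uniformly over the true parameter in $\Theta_0$, every likelihood maximizer over $\mathcal F$ satisfies*
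$$\max_x\|\hat F_x-F_x\|_2\le n^{-(1+s)/(3+2s)}(\log n)^{1/2}.$$

*Proof.* The maximizer is the maximum likelihood estimator in the family (3.1) with the true $k$. Consider the averages of these densities with the true density.

A bracket of width $w(t)$ for a distribution function gives a bracket of width $w(u)+w(v)$ for its increments. The square roots of the corresponding averaged densities have squared difference at most
$$C\min\big[w(u)+w(v),\ \{w(u)+w(v)\}^2/|e|\big].$$
If $\|w\|_2\le\epsilon$, splitting at $|e|=\epsilon$ bounds the integral by $C\epsilon^2\log(1/\epsilon)$. The Hellinger bracketing entropy of the averaged densities is thus $\mathsf H(\epsilon)\le C\{\epsilon^{-1}\log^{1/2}(1/\epsilon)\}^{1/(1+s)}$.

We use Theorem 7.4 of van de Geer (2000). Suppose $\Phi(d)\ge d\vee\int_0^d\mathsf H^{1/2}$, the ratio $\Phi(d)/d^2$ is nonincreasing, and $n^{1/2}d^2\ge c_0\Phi(d)$. Then the Hellinger error exceeds $d$ with probability at most $c_0\exp(-nd^2/c_0^2)$, for a universal $c_0$. Here we may take $d=C\{n^{-(1+s)}\log^{1/2}n\}^{1/(3+2s)}$. By (C3), the unbounded brackets alone show that the Hellinger distance is at least $c\max_x\|\hat F_x-F_x\|_2$. ∎

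The entropy condition holds with $s=0$ for all monotone pairs, and with exponent $s$ for the pairs generated by $\mathcal C$ (van der Vaart and Wellner, 1996, Theorems 2.7.5 and 2.7.1).

In the AFT model, (C2) gives, for $t\in[1/4,3/4]$ and $|b|\le1/4$,
$$|b-\beta|/M\le|F-\hat F|(t-b)+|\hat F(t-b)-F(t-\beta)|. \tag{S.1}$$
After integration, the bound of Lemma 2 therefore also holds for $|b-\beta|$, up to a constant, when $b$ is the maximum likelihood estimator.

### S2. Construction of the least favorable mixtures

We first solve a problem on the unit interval. Fix a smooth function $\varphi$ with values in $[0,1]$ and support in $[1/8,1/2]$, equal to 1 on $S_1=[1/4,3/8]$. Let $S_0=[5/8,3/4]$. Take $\eta$ small enough that $\eta\sup|\varphi'|\le1/4$.

Put $w_0=1$. Let $w_1$ alternate between $1+\eta$ and $1-\eta$ on the sixteen equal subintervals of $[0,1]$. For $\alpha=0,\dots,m$, define
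$$z_\alpha=\alpha/m,\qquad\sigma_\alpha=\alpha\bmod2,\qquad A_\alpha(y)=y+\eta z_\alpha\varphi(y).$$
Given functions $a_\alpha$ supported in $S_0\cup S_1$, put $\Gamma_{0\alpha}=A_\alpha+a_\alpha$. Define $\Gamma_{1\alpha}$ in one of two ways:
$$\text{(I)}\quad\Gamma_{1\alpha}(y)=\Gamma_{0\alpha}(y-\sigma_\alpha\tau),\qquad\text{(II)}\quad\Gamma_{1\alpha}(y)=\Gamma_{0\alpha}(y)-\sigma_\alpha\tau.$$
Let $B_{x\alpha}=\Gamma_{x\alpha}-A_\alpha$. Write $[h]=h(y)-h(y')$, and let $\|h\|_L$ be the supremum norm plus the Lipschitz constant.

**Lemma 3.** *There is $C_1=C_1(\eta)$ with the following property. For $m\ge1$, $0<\tau\le C_1^{-m}$, and either version, there exist functions $a_\alpha$ and symmetric functions $q_0,q_1$ on $[0,1]^2$, not depending on $\alpha$, such that*
$$\int_0^1\Big\{\frac{q_x(y,y')}{[\Gamma_{x\alpha}]}-\sqrt\tau\,\frac{[B_{x\alpha}]}{|[\Gamma_{x\alpha}]|}\Big\}\,dy'=w_x(y)B_{x\alpha}(y) \tag{S.2}$$
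*for all $x,\alpha,y$. Moreover, $\|B_{x\alpha}\|_L\le\sqrt\tau$, $|q_x|\le\sqrt\tau|y-y'|/4$, and $\int w_xB_{x\alpha}=0$.*

*Proof. Step 1: interpolation.* For $y\in[0,1]$, let $S(y)=S_0$ if $\varphi(y)\ge1/2$, and $S(y)=S_1$ otherwise. On $S(y)$, the function $\varphi$ is constant and differs from $\varphi(y)$ by at least $1/2$. Hence $\operatorname{dist}\{y,S(y)\}\ge c$. For $y'\in S(y)$,
$$[A_\alpha]=c_\alpha-y',\qquad c_\alpha\in[-1,2],\qquad|c_\alpha-c_{\alpha'}|\ge\eta|\alpha-\alpha'|/(2m).$$

Let $S$ be either half of $S(y)$, and let $v\in\mathbb R^{m+1}$. We construct $\psi$, supported in $S$ and linear in $v$, with
$$\int\frac{\psi(y')}{c_\alpha-y'}\,dy'=v_\alpha\quad\text{for all }\alpha,\qquad\|\psi\|_L\le C^m|v|_\infty. \tag{S.3}$$
Put $Q(y')=\prod_\alpha(c_\alpha-y')$ and $Q_\alpha=Q/(c_\alpha-y')$. Then
$$|Q_\alpha(c_\alpha)|\ge\{\eta/(2m)\}^m\alpha!\,(m-\alpha)!\ge\{\eta/(4e)\}^m.$$
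On polynomials $p$ of degree at most $m$, define $\mathcal L(p)=\sum_\alpha v_\alpha p(c_\alpha)/Q_\alpha(c_\alpha)$. Then $\mathcal L(Q_\alpha)=v_\alpha$.

Let $\chi$ be the distance to the complement of $S$. Expanding in the Legendre polynomials of the middle half of $S$ gives
$$\sup_{[-1,2]}(|p|+|p'|)\le C^m\Big(\int p^2\chi\Big)^{1/2}.$$
Thus $\mathcal L(p)=\int pp_*\chi$ for a polynomial $p_*$ with $(\int p_*^2\chi)^{1/2}\le C^m|v|_\infty$. The function $\psi=\chi Qp_*$ satisfies (S.3).

*Step 2: the linear problem.* Let $R=(R_{x\alpha})$ be bounded measurable functions. For each $y$, solve
$$v^++v^-=R_{0\cdot}(y),\qquad(1+\eta)v^++(1-\eta)v^-=w_1(y)R_{1\cdot}(y).$$
Apply (S.3) to $v^\pm$ on the half of $S(y)$ where $w_1=1\pm\eta$. Call the sum of the two resulting functions $r(y,\cdot)$. Define
$$q_x(y,y')=w_x(y')r(y,y')+w_x(y)r(y',y),\qquad a_\alpha(y)=\int\frac{r(y',y)}{[A_\alpha]}\,dy'.$$
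By construction,
$$\int\frac{q_x(y,y')}{[A_\alpha]}\,dy'=w_x(y)\{R_{x\alpha}(y)+a_\alpha(y)\}. \tag{S.4}$$
The essential point is that $a_\alpha$ is the same for both groups. It is supported in $S_0\cup S_1$, and it is Lipschitz because $r$ is Lipschitz in its second argument.

The map $R\mapsto(q,a)$ is linear. It satisfies $\|q_x\|_\infty+\|a_\alpha\|_L\le L\|R\|_\infty$ with $L=C^m$. Also, $q_x=0$ when $|y-y'|<c$.

*Step 3: contraction.* By (S.4), equation (S.2) is equivalent to
$$R_{x\alpha}=(B_{x\alpha}-a_\alpha)+\frac1{w_x}\int\Big\{\sqrt\tau\frac{[B_{x\alpha}]}{|[\Gamma_{x\alpha}]|}+\frac{q_x[B_{x\alpha}]}{[\Gamma_{x\alpha}][A_\alpha]}\Big\}\,dy'. \tag{S.5}$$
Suppose $\sqrt\tau L$ is below a sufficiently small constant, and consider the ball $\|R\|_\infty\le4\tau$. On it, $\|B_{x\alpha}\|_L\le CL\tau$ and $1/2\le\Gamma_{x\alpha}'\le3/2$.

The first term in (S.5) is $0$, $-\tau$, or $\Gamma_{0\alpha}(y-\tau)-\Gamma_{0\alpha}(y)$. It is bounded by $3\tau/2$, and its Lipschitz constant as a function of $R$ is at most $L\tau$.

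The second term is bounded by $C(L\tau^{3/2}+L^2\tau^2)\le\tau$. Its Lipschitz constant is at most $C(L\sqrt\tau+L^2\tau)$.

The right side of (S.5) is therefore a contraction of the ball into itself. Its fixed point gives (S.2) and the stated bounds. The integrand in (S.2) is antisymmetric in $(y,y')$, so integration over $y$ gives $\int w_xB_{x\alpha}=0$. ∎

**Lemma 4.** *Fix a smooth point and a small $\eta$. There is $C$ such that, for $0<\delta\le2\delta_n$, there are two finitely supported priors whose $n$-sample mixtures have total variation distance $o(1)$, uniformly in $\delta$. They can be chosen in either of the following ways, with $C_0$ independent of $\eta$.*

*(I) They are supported on $\mathcal N_{C_0\eta}$, with $\beta=\beta^\circ$ and $\beta=\beta^\circ+\delta$, respectively.*

*(II) If $\beta^\circ=0$, they are supported on transformation models with $\beta=0$ and $\beta=\delta$, respectively. Here $|k-k^\circ|\le C_0\eta$, $|\Psi'-1|\le C_0\eta$, $\sup|\Psi(t)-t|=o(1)$, and $\Psi$ maps $[0,1]$ onto itself.*

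*Proof.* Put
$$m=\lceil(\log n)^{1/2}\rceil,\qquad\ell=1/\lceil n^{1/3}e^m\rceil,\qquad\tau=\delta/\ell.$$
For large $C$, we have $\tau\le C_1^{-m}$ and $\tau\to0$, so Lemma 3 applies.

Subtract $\beta^\circ X$ from all times. Group $x$ is then observed on the window $\mathcal W_x=[-\beta^\circ x,1-\beta^\circ x]$. Cover $[-1/4,5/4]$ by blocks $I_j=[j\ell,(j+1)\ell]$. On $I_j$, write $t=(j+y)\ell$, $g_j=g(j\ell)$ and $w_x(t)=w_x(y)$. Set $w_x(\pm\infty)=1$. The constants in the $O(\cdot)$ terms below do not depend on $m$, $\tau$ or the labels.

*Step 1: failure time distributions.* Give each block a label $\alpha_j$, all of the same parity $\sigma$, and put $z_j=z_{\alpha_j}$. Define, on $I_j$,
$$A(t)=G(t)+\ell g_j\eta z_j\varphi(y),\qquad F_0(t)=A(t)+\ell g_ja_{\alpha_j}(y).$$
Elsewhere set both equal to $G$. In version (I), let $F_1=F_0(\cdot-\sigma\delta)$. In version (II), let $\Psi=G^{-1}\circ F_0$ and $F_1=G(\Psi-\sigma\delta)$.

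The perturbations vanish near the ends of each block, and $g$ is Lipschitz. Hence, on $I_j$,
$$F_x=G(j\ell)+\ell g_j\Gamma_{x\alpha_j}(y)+O(\ell^2),\qquad b_x:=F_x-A=\ell g_jB_{x\alpha_j}(y)+O(\ell^2). \tag{S.6}$$
Both remainders have Lipschitz constant $O(\ell)$ in $t$. Lemma 3 gives $\int_{I_j}w_xb_x=O(\ell^3)$.

*Step 2: a common family of bracket densities.* Extend $k^\circ_x$ symmetrically to $\mathcal W_x^2$, and put
$$\gamma_x(t)=\frac{k_x^\circ(-\infty,t)}{G(t)}+\frac{k_x^\circ(t,\infty)}{1-G(t)}+\int_{\mathcal W_x}\frac{k_x^\circ(t,t')}{|G(t)-G(t')|}\,dt'.$$
The kernel in the integral is Lipschitz, because $k_x^\circ$ vanishes near the diagonal. Thus $\gamma_x$ is Lipschitz and bounded below.

Call a bracket *short* if both endpoints lie in one block $I_j\subset\mathcal W_x$. On short brackets, define
$$h_x=\sqrt\tau\,\gamma_x(j\ell)g_j,\qquad Q_x=\ell\,\gamma_x(j\ell)g_j^2\,q_x(y,y'),$$
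where $y$ and $y'$ are the block coordinates of the endpoints. Set both to zero on other brackets.

The function $k_x^\circ(u,v)w_x(u)w_x(v)+h_x$ has divergence $O(\ell)$, since $w_x-1$ has mean zero on each block. Let $\bar k_x$ be its balanced version from Lemma 1(b). Balancing changes it by a factor $1+O(\ell)$.

Lemma 3 gives $|Q_x|\le\bar k_x\nabla A/2$. Hence
$$p_{x,z}=\frac{\bar k_x\nabla A+Q_x}{1+\int Q_x} \tag{S.7}$$
is a probability density. It is an affine function of $z=(z_j)$, and this function is the same for both values of $\sigma$.

*Step 3: the family is close to the model.* Put $\kappa_x=(\bar k_x\nabla A+Q_x)/\nabla F_x$. Since $\operatorname{div}\bar k_x=0$,
$$\operatorname{div}\kappa_x=\operatorname{div}\{(Q_x-\bar k_x\nabla b_x)/\nabla F_x\}.$$
At a point $t$, the brackets that are not short contribute
$$-w_x(t)\gamma_x(t)b_x(t)+w_x(t)\int_{\mathcal W_x}\frac{k_x^\circ(t,t')}{|G(t)-G(t')|}w_x(t')b_x(t')\,dt'+O(\ell^2).$$
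The integral is $O(\ell^2)$. Each full block contributes $O(\ell^3)$, because the kernel is Lipschitz, $b_x=O(\ell)$, and $\int_{I_j}w_xb_x=O(\ell^3)$. The at most two incomplete blocks contribute $O(\ell^2)$.

If $t\in I_j\subset\mathcal W_x$, then (S.6) shows that the short brackets contribute $\ell\gamma_x(j\ell)g_j$ times the left side of (S.2), up to $O(\ell^2)$. By (S.2), this equals
$$w_x(t)\gamma_x(t)b_x(t)+O(\ell^2).$$
The leading terms cancel. So $\operatorname{div}\kappa_x$ is $O(\ell^2)$ on full blocks and $O(\ell)$ on the incomplete ones. Consequently $\int(\operatorname{div}\kappa_x)^2=O(\ell^3)$.

Take $k_x=\kappa_x^\flat$. Lemma 1(b) gives $\chi^2(k_x\nabla F_x,p_{x,z})=O(\ell^3)=o(1/n)$. We may therefore replace the model density by (S.7), at a cost of $o(1)$ in total variation for the whole sample.

Since $\|B_{x\alpha}\|_L\to0$, we have $k_x=k_x^\circ w_xw_x+o(1)$ uniformly. The asserted bounds on $k$, $F$ and $\Psi$ follow. If $k^\circ$ is a current status design, the two-visit criterion in Lemma 1(a) also holds.

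*Step 4: moment matching.* Under hypothesis $\sigma$, draw the labels independently, giving probability $2^{1-m}\binom m\alpha$ to each $\alpha$ of parity $\sigma$. The two laws of $z_j$ have the same moments of order below $m$, because $\sum_\alpha(-1)^\alpha\binom m\alpha\alpha^i=0$ for $i<m$.

Fix all coordinates except $z_j$. The joint density of covariate and bracket under (S.7) has the form $p+z_jd$, where $p$ is a density, $\int d=0$, and $\int d^2/p\le C\ell^3$. For the last bound, $d^2/p=O(\ell)$ on short brackets of total measure $O(\ell^2)$. On the other affected brackets, $d^2/p=O(\ell^2)$ and the total measure is $O(\ell)$.

Expand the $n$-fold product density as $\sum_iz_j^iD_i$. Orthogonality of the summands of $D_i/p^{\otimes n}$ in $L_2(p^{\otimes n})$ gives
$$\int|D_i|\le\Big\{\binom ni(C\ell^3)^i\Big\}^{1/2}\le(Cn\ell^3)^{i/2}.$$
Switch the law of one $z_j$ at a time. The total variation distance between the mixtures is at most
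$$C\ell^{-1}\sum_{i\ge m}(Cn\ell^3)^{i/2}\le Cn^{1/3}e^m(Ce^{-3m})^{m/2}\to0.\qquad∎$$

### S3. Proofs of Theorems 1–3

*Proof of Theorem 1.* Apply Lemma 4(I) with $\delta=2\delta_n$ and with $\eta/C_0$ in place of $\eta$, decreasing $\eta$ if necessary. An estimator with error below $\delta_n$ identifies the hypothesis. The two error probabilities of any test sum to at least $1-o(1)$, which proves (a). Part (b) follows from Lemma 2 with $s=0$ and (S.1). ∎

*Proof of Theorem 2.* We first show that, for small $\eta$, every $\theta\in\mathcal N_\eta$ can be approximated in total variation by smooth points in $\mathcal N_{C\eta}$ with the same $\beta$.

Approximate $f$ in $L_1(J)$ by Lipschitz functions within $\eta$ of $g$, keeping $F(-1/2)$ fixed. Approximate $k_x$ in $L_1$ by nonnegative Lipschitz functions that are within $\eta$ of $k_x^\circ$ and vanish near the diagonal. Their divergences are Lipschitz, are bounded by $3\eta$, and tend to zero in $L_1$. Balancing by Lemma 1(b) gives the required smooth points.

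Put $\epsilon_n=n^{-1/3}\exp\{-(\log n)^{2/3}\}$. This is $o(\delta_n)$ for every $C$. Start from $\theta_1=\theta^\circ$. Given a smooth point $\theta_i$, Theorem 1(a) and the approximation above give $n_i>n_{i-1}$ and a smooth point $\theta_{i+1}$ with
$$P_{\theta_{i+1}}(|\check\beta_{n_i}-\beta_{i+1}|\ge2\epsilon_{n_i})\ge2/5.$$
The point $\theta_{i+1}$ can be taken arbitrarily close to $\theta_i$ in the distance defining $\mathcal N_\eta$.

Choose this distance below $2^{-i}\eta$. Also choose it so small that, for every $l<i$, the step changes $\beta$ by at most $2^{-i}\epsilon_{n_l}$ and the law of $n_l$ observations by at most $2^{-i}/10$ in total variation.

The points converge uniformly to some $\theta\in\mathcal N_\eta$, whose $f$ and $k_x$ are continuous. At this limit, $P_\theta(|\check\beta_{n_i}-\beta|\ge\epsilon_{n_i})\ge3/10$ for every $i$. ∎

*Proof of Theorem 3.* Part (b) follows from Lemma 4(II), as in the proof of Theorem 1.

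For (a), use the same priors with $\delta=b_n$. At each support point, apply $\Psi$ to the failure time and to all visit times. This preserves every rank. It produces the AFT model with error distribution exactly $G$ and coefficient $0$ or $b_n$.

The new visit intensity is the old one composed with $\Psi^{-1}$ and multiplied by its Jacobian. It is within $C\eta$ of $k^\circ$, because $k^\circ$ is Lipschitz. The two mixtures of rank distributions are at distance $o(1)$, so (a) follows after rescaling $\eta$.

For (c), let $\hat F_0$ and $\hat F_1$ be the two Turnbull estimators. Take them to be step functions whose values at the observed endpoints depend only on ranks. Let
$$Z_n=n^{-1}\sum|\hat F_1-\hat F_0|(t_i),$$
where the sum is over unbounded brackets and $t_i$ is the finite endpoint. These endpoints have a subdensity $\pi$ bounded above and below.

The bracketing bound for monotone functions makes the empirical error in $Z_n$ uniformly $O_P(n^{-1/2})$. Lemma 2 then gives
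$$Z_n=\int|F_1-F_0|\,\pi+o_P(n^{-1/3}\log n).$$
The integral is zero when $\beta=0$ and is at least $c|\beta|$ in general. Reject when $Z_n>n^{-1/3}\log n$. ∎

### S4. Proof of Theorem 4(a)

As in Robins et al. (2009), we compare two mixtures that differ in whether the perturbations of the two nuisance parameters are coupled.

Let $G$ be uniform on $[-1,2]$. Divide $[0,1]$ into blocks $I_j$ of length $\ell\asymp n^{-2/(5+2s)}$, and note that $n\ell^3\to0$. Put $\delta=c_1\ell^{1+s}$. We choose a small constant $\eta$ first, and then $c_1$.

Let $w_0=1$. Let $w_1$ equal $3/2$ on the first half of each block and $1/2$ on the second. Define $\bar k_x$ as follows. Two visits occur with density $\eta$ on pairs lying in one block. With the remaining probability, a single visit has density $w_x$.

*Step 1: a common perturbation.* On $I_j$, put $a(t)=\delta\chi_j(y)$. Here $\chi_j$ belongs to a fixed four-dimensional space of smooth functions supported in $(0,1)$. Choose this space so that $\chi\mapsto(\int w_x\chi y^i)_{x,i\in\{0,1\}}$ is invertible on it. This is possible because $1,y,w_1,w_1y$ are linearly independent.

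Let $b_x=a(\cdot-x\delta)-x\delta/3$ and $D_x=\operatorname{div}(\bar k_x\nabla b_x/\nabla G)$. On $I_j$,
$$D_x(t)=\Big\{\frac{\bar k_x(-\infty,t)}{G(t)}+\frac{\bar k_x(t,\infty)}{1-G(t)}\Big\}b_x(t)+3\eta\int_{I_j}\frac{b_x(t)-b_x(t')}{|t-t'|}\,dt'.$$
Thus $D_x/\delta$ is an affine function of $\chi_j$. Its coefficients are within $O(\eta)+o(1)$ of those of
$$w_x(\chi_j-x/3)\big/\big[G(j\ell)\{1-G(j\ell)\}\big].$$
For small $\eta$, we can therefore choose uniformly bounded $\chi_j$ such that $D_0$ and $D_1$ are orthogonal to affine functions on each block. Moreover, $|D_x|\le C\delta$.

*Step 2: circulations.* Let $\varphi$ now be a smooth function supported in $(0,1)$, with a unique maximum at $1/2$ and $\varphi''(1/2)<0$. Put $\zeta_j(t)=\eta\ell^{1+s}\varphi(y)$ and $\zeta_{xj}=\zeta_j(\cdot-x\delta)$. We construct $\nu_{xj}$, supported on brackets within $I_j$, such that
$$\operatorname{div}\nu_{xj}=0,\qquad\operatorname{div}(\nu_{xj}\nabla\zeta_{xj}/\nabla G)=-D_x1_{I_j},\qquad|\nu_{xj}|\le\eta/4. \tag{S.8}$$

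A cycle $t_1\to t_2\to t_3\to t_1$ assigns mass $+1$ to each forward step and $-1$ to each backward step. It has zero divergence. Multiply it by $\nabla\zeta_{xj}/\nabla G$ and integrate $\nabla H$ against the result. This gives
$$3(t_3-t_2)\,\zeta_{xj}[t_1,t_2,t_3]\,\{H(t_1)-H_{23}(t_1)\},$$
where $\zeta_{xj}[t_1,t_2,t_3]$ is the second divided difference and $H_{23}$ is the affine interpolant of $H$ at $t_2,t_3$. To verify the formula, note that both expressions vanish for affine $H$ and have the same coefficient of $H(t_1)$.

The divided difference $\varphi[y,1/2,1/2]$ is continuous and negative on $[0,1]$. Hence there are two separated intervals near the center of $I_j$, of lengths proportional to $\ell$, with the following property. For $t_2$ and $t_3$ in these intervals and all $t_1\in I_j$,
$$|(t_3-t_2)\zeta_{xj}[t_1,t_2,t_3]|\ge c\eta\ell^s.$$

Give each cycle the weight $-D_x(t_1)/\{3(t_3-t_2)\zeta_{xj}[t_1,t_2,t_3]\}$. Integrate over $t_1\in I_j$, and average uniformly over $t_2$ and $t_3$. The terms involving $H_{23}$ vanish by Step 1. The resulting density satisfies the two equations in (S.8) and is bounded by $Cc_1/\eta$. A small $c_1$ gives the bound in (S.8).

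*Step 3: the hypotheses.* Let $z_j$ be independent random signs, and put
$$k_x^0=\bar k_x+\Big(\bar k_x\nabla b_x+\sum_j\nu_{xj}\nabla\zeta_{xj}\Big)\Big/\nabla G=\bar k_x\{1+o(1)\}.$$
By (S.8) and (3.2), $\operatorname{div}k_x^0=0$ and $\int k_x^0\nabla G=1$. The two hypotheses are
$$\Big(0,\ G,\ k_x^0+\sum_jz_j\nu_{xj}\Big)\qquad\text{and}\qquad\Big(\delta,\ G+a+\sum_jz_j\zeta_j,\ \bar k_x+\sum_jz_j\nu_{xj}\Big).$$
Both lie in $\Theta_s$ when $\eta$ and $c_1$ are small.

Consider the brackets whose finite endpoints lie in $I_j$. Relative to $k_x^0\nabla G$, the two bracket densities there are exactly $1+z_j\mathsf u$ and $1+z_j(\mathsf u+\mathsf v)$, where
$$\mathsf u=\nu_{xj}/k_x^0,\qquad\mathsf v=(\nu_{xj}\nabla b_x+\bar k_x\nabla\zeta_{xj})/(k_x^0\nabla G).$$
By (3.2), both have integral zero against $k_x^0\nabla G$.

The bounded brackets in the block have probability $O(\ell^3)$. On them, $|\mathsf u|\le1/2$ and $\mathsf v=O(\ell^s)$. The unbounded ones have probability $O(\ell)$. On them, $\mathsf u=0$ and $\mathsf v=O(\ell^{1+s})$.

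*Step 4: Hellinger distance.* Take a Poisson sample of mean size $2n$, so that the blocks are independent. In one block, use the Poisson law corresponding to $k_x^0\nabla G$ as reference. For a function $h$, put $L_h=\prod_i(1+h_i)$, the product being over the sample points in the block, and $M_h=(L_h+L_{-h})/2$. The two mixtures have likelihood ratios $M_{\mathsf u}$ and $M_{\mathsf u+\mathsf v}$.

If $N_j$ counts the bounded brackets in the block, then $M_{\mathsf u}\ge(L_{\mathsf u}L_{-\mathsf u})^{1/2}\ge2^{-N_j}$. The squared Hellinger distance is therefore at most
$$E\{2^{N_j}(M_{\mathsf u+\mathsf v}-M_{\mathsf u})^2\}\le CE^*(M_{\mathsf u+\mathsf v}-M_{\mathsf u})^2.$$
Here $E^*$ refers to the Poisson intensity $\Lambda$ obtained by doubling the reference intensity on bounded brackets. We have used $EN_j=O(n\ell^3)=o(1)$.

The formula $E^*L_hL_{h'}=\exp\int(h+h'+hh')\,d\Lambda$ yields
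$$E^*M_hM_{h'}=\cosh(\Lambda h)\cosh(\Lambda h')\cosh(\Lambda hh')+\sinh(\Lambda h)\sinh(\Lambda h')\sinh(\Lambda hh').$$
Put $\|h\|_*=|\Lambda h|+(\Lambda h^2)^{1/2}$. Step 3 gives $\|\mathsf u\|_*^2\le Cn\ell^3$ and $\|\mathsf v\|_*^2\le Cn\ell^{3+2s}$.

Substitute $h=\mathsf u+t\mathsf v$ and $h'=\mathsf u+t'\mathsf v$ in the preceding display. Its mixed derivative in $(t,t')\in[0,1]^2$ is at most $C\|\mathsf v\|_*^2(\|\mathsf u\|_*+\|\mathsf v\|_*)^2$ in absolute value. Integrating gives
$$E^*(M_{\mathsf u+\mathsf v}-M_{\mathsf u})^2\le Cn^2\ell^{6+2s}.$$

Summing over blocks bounds the squared Hellinger distance by $Cn^2\ell^{5+2s}$. Choose the constant in $\ell$ so that the total variation distance is at most $1/4$. The Poisson sample contains at least $n$ observations with probability tending to one. The same bound thus holds for samples of size $n$, up to $o(1)$. Since $\delta\asymp n^{-(2+2s)/(5+2s)}$, the result follows. ∎

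### S5. Proof of Theorem 4(b)

We use three elementary inequalities. Let $[h]_s$ denote the Hölder seminorm. Splitting the integral at $|e|=n^{-2}$ gives, for $s>1/2$,
$$\int(\nabla h)^2/|e|\le C\big(\|h\|_2^2\log n+n^{-2}[h]_s^2\big). \tag{S.9}$$
Since $\int|h(u+d)-h(u)|^4du\le\min(16\|h\|_4^4,\,d^4\|h'\|_4^4)$,
$$\int(\nabla h)^4/|e|^3\le C\big(\|h\|_4^4+\|h\|_4^2\|h'\|_4^2\big). \tag{S.10}$$
If $[h']_s\le2M$, Taylor expansion on intervals of length about $d\le1/2$ gives
$$\|h'\|_4\le C(\|h\|_4/d+d^s),\qquad\|h\|_\infty+d\|h'\|_\infty\le C(\|h\|_2/\sqrt d+d^{1+s}). \tag{S.11}$$

Fix a pilot in $\mathcal C$, and put
$$\rho=|\tilde\beta-\beta|+\|\tilde F-F\|_{L_4(D)},\qquad\omega_*=(\beta-\tilde\beta,\ \Pi(F-\tilde F)),\qquad\Sigma=ESS^\top.$$
Let $\mu=ES(1-\langle S,\omega_*\rangle)$ and $\upsilon_i=S_i(1-\langle S_i,\omega_*\rangle)-\mu$. Write $\bar\upsilon$ for the average of $\upsilon_i$ over $n_0<i\le n'$.

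**Lemma 5.** *Suppose $\rho\le n^{-1/4}$ and $n_1\le n'\le n$. Put*
$$b_n=\big(N^{-1-s}+\rho^{(1+2s)/(1+s)}\big)\log n.$$
*Then $\bar\omega-\omega_*=\xi+\xi'$, where $E|\xi'|^2\le Cb_n^2$. Uniformly over unit vectors $v$, pilots and $\theta\in\Theta_s$,*
$$E\langle v,\xi\rangle^2\le C/n',\qquad E\langle v,\xi-\Sigma^{-1}\bar\upsilon\rangle^2=o(1/n').$$

*Proof. Step 1: bounds on $S$.* The argument for (3.3) gives $\Sigma\succeq cI$. For $H$ in the range of $\Pi$, we have $\|H'\|_\infty\le CN^{3/2}\|H\|_2$. Also $\|(\Pi\tilde f)'\|_\infty\le CN^{1-s}$. These bounds and (S.9) give
$$|S|^2\le CN^3,\qquad cI\preceq\Sigma\preceq C(\log n)I.$$
By (S.11), $\|\tilde f-f\|_\infty\to0$ on $D$. Since $\rho N^{1-s}\to0$ as well, $\sup|\langle S,\omega_*\rangle|\to0$. Hence $\operatorname{Cov}(\upsilon_i)\preceq C\Sigma$.

*Step 2: the bias.* Put $r=\nabla F_X/\nabla\tilde F(\cdot-\tilde\beta X)-1$. The ratio $1+r$ is bounded above and below. Identity (3.2) gives $E\{S/(1+r)\}=0$, whatever the visit intensity. Therefore
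$$\mu=E\Big[S\Big\{r-\langle S,\omega_*\rangle-\frac{r^2}{1+r}\Big\}\Big].$$

Let $d=\beta-\tilde\beta$, and work on the pilot's residual scale. The numerator of $r$ is the increment of $F(\cdot-dX)-\tilde F$. This function has $L_4$ norm $O(\rho)$. By (S.11), its derivative has $L_4$ norm $O(\rho^{s/(1+s)})$. Inequality (S.10) then gives
$$(Er^4)^{1/2}\le C\rho^{(1+2s)/(1+s)}.$$

The numerator of $r-\langle S,\omega_*\rangle$ is the increment of
$$(I-\Pi)(F-\tilde F)+\{F(\cdot-dX)-F+dXf\}+dX(\Pi\tilde f-f).$$
This function has bounded Hölder seminorm. Its $L_2$ norm is at most
$$C\{N^{-1-s}+\rho^{1+s}+\rho N^{-s}+\rho^{(1+2s)/(1+s)}\}\le Cb_n/\log n,$$
where we used $\rho N^{-s}\le\rho^{1+s}+N^{-1-s}$. The Cauchy–Schwarz inequality and (S.9) now give $|\mu|\le Cb_n$.

*Step 3: the recursion.* We follow the usual analysis of averaged least-squares recursions (Bach and Moulines, 2013). Write $\omega_i-\omega_*=\xi_i+\xi_i'$, where $\xi_0=0$, $\xi_0'=-\omega_*$, and
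$$\xi_i=(I-\lambda S_iS_i^\top)\xi_{i-1}+\lambda\upsilon_i,\qquad\xi_i'=(I-\lambda S_iS_i^\top)\xi_{i-1}'+\lambda\mu.$$
Let $\xi$ and $\xi'$ be the averages over $n_0\le i<n'$. Note that $\lambda N^3\to0$, $n'\lambda\to\infty$ and $n_0=o(n')$.

We have $E|(I-\lambda SS^\top)v|^2\le(1-c\lambda)|v|^2$. Minkowski's inequality gives, for $i\ge n_0$,
$$(E|\xi_i'|^2)^{1/2}\le(1-c\lambda)^{i/2}|\omega_*|+C|\mu|\le Cb_n.$$

Next put $\tilde\upsilon_i=(\Sigma-S_iS_i^\top)\xi_{i-1}$ and $\Omega_i=E\xi_i\xi_i^\top$. Then
$$\xi_i=(I-\lambda\Sigma)\xi_{i-1}+\lambda(\upsilon_i+\tilde\upsilon_i). \tag{S.12}$$
Both noise terms are martingale differences, and $\operatorname{Cov}(\tilde\upsilon_i)\preceq CN^3\|\Omega_{i-1}\|\Sigma$. Hence
$$\Omega_i\preceq\|\Omega_{i-1}\|(I-\lambda\Sigma)+C\lambda^2(1+N^3\|\Omega_{i-1}\|)\Sigma.$$
Induction gives $\Omega_i\preceq2C\lambda I$ for large $n$.

Sum (S.12) over $n_0<i\le n'$, and put $n''=n'-n_0$. This gives
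$$\xi=\Sigma^{-1}\Big\{\bar\upsilon+\frac1{n''}\sum_i\tilde\upsilon_i+\frac{\xi_{n_0}-\xi_{n'}}{n''\lambda}\Big\}.$$
In any unit direction, the three terms have second moments $O(1/n')$, $O(\lambda N^3/n')$ and $O\{1/(n'^2\lambda)\}$. ∎

*The pilot estimators.* Since $(1+s)/(3+2s)>3/8$, Lemma 2 and (S.1) show that Step 1 of the estimator satisfies
$$|\tilde\beta-\beta|+\|\tilde F-F\|_{L_2(D)}\le n^{-3/8}$$
with probability tending to one. By (S.11) with $d=n^{-3/16}$, the supremum error is $O(n^{-9/32})$. Hence $\rho=O(n^{-21/64})$. Since $(1+2s)/(1+s)>4/3$, Lemma 5 applies with $b_n=O(n^{-7/16}\log n)$.

The projection in Step 2 has norm $O(n^{1/16})$ from $L_2$ to $L_4$. It reproduces $F$ with uniform error $O(n^{-3/8})$. Evaluation of the projection at a point is a linear functional of norm $O(n^{1/8})$.

The error of each projected update is therefore the sum of two functions. The first has $L_4$ norm $O_P(n^{-3/8}\log n)$. The second, which comes from $\xi$, has pointwise second moment at most $\varsigma^2=Cn^{-3/4}\log n$.

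Given the pilot, the five runs are independent. At each point, the median of the absolute values of their second components exceeds $t$ with probability at most $10(\varsigma/t)^6$. Its fourth moment is thus $O(\varsigma^4)$. The median of the five projected updates consequently has $L_4$ error $O_P(n^{-3/8}\log n)$, and so does $\tilde F_2$.

*The final update.* With probability tending to one, $\rho\le n^{-3/8}\log^2n$ in Step 3. Then $b_n=o(n^{-1/2})$, by the choice of $\kappa$ and because $s>1/2$. Let $v_1=(1,0)$ be the coordinate vector for $b$. Lemma 5 gives, uniformly over $\Theta_s$,
$$\hat\beta-\beta=\langle v_1,\Sigma^{-1}\bar\upsilon\rangle+o_P(n^{-1/2})=O_P(n^{-1/2}).$$

It remains to identify the influence function. Fix $\theta$ and a sequence of pilots satisfying the preceding bounds. Let $\mathcal V_n=\{\langle S,(0,H)\rangle\}$. Let $R_n$ be the residual of $\langle S,v_1\rangle$ after $L_2(P)$ projection on $\mathcal V_n$. The block inversion formula gives $\langle v_1,\Sigma^{-1}S\rangle=R_n/ER_n^2$.

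We have $\sup|r|\to0$. Dominated convergence shows that $\langle S,v_1\rangle\to\dot\ell$ in $L_2(P)$. It also shows that each score generated by a Lipschitz $H$ is a limit of elements of $\mathcal V_n$.

Conversely, take $H$ in the range of $\Pi$ and extend it by constants outside $D$. Then
$$\|H(\cdot-\tilde\beta)-H(\cdot-\beta)\|_2\le CN|\tilde\beta-\beta|\,\|H\|_2\le Cn^{-1/24}\|H\|_2.$$
By (S.9) and $\Sigma\succeq cI$, every unit vector of $\mathcal V_n$ is within $o(1)$ of $\mathcal V$, uniformly.

The projection of $\langle S,v_1\rangle$ on $\mathcal V_n$ is thus asymptotically in $\mathcal V$, and it asymptotically minimizes the distance to $\dot\ell$. By the Pythagorean identity, it converges to the projection of $\dot\ell$ on $\mathcal V$. Hence $R_n\to\ell^*$ in $L_2(P)$.

Finally, $\sup|\langle S,\omega_*\rangle|\to0$, and only $o(n)$ observations are excluded from $\bar\upsilon$. Chebyshev's inequality gives the stated expansion. ∎

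### S6. Proof of Theorem 5

We weight by spacings, a device also used by Lewbel and Schennach (2007). For each subject, let $W$ be $W_1$ or $W_K$ according to a fair coin. By (C3), its density in each group is at least $1/(2M)$. The indicator $I(Y\le W)=I(V\le W)$ is observed.

Order the values of $W$ in group $x$. Let $\hat F_x(t)$ be the indicator belonging to the first $W$ at or after $t$, or zero if there is none. An interval of length $d$ contains no such $W$ with probability at most $\{1-d/(4M)\}^n$. The spacings $d_i$ therefore satisfy $E\sum d_i^2\le C/n$.

Condition on the values of $W$ and $X$. The Lipschitz property of $F_x$ and Kolmogorov's maximal inequality give
$$\sup_t\Big|\int_0^t(\hat F_x-F_x)\Big|=O_P(n^{-1/2})$$
uniformly over $\Theta_0$.

The function $b\mapsto\int_{1/4+b}^{3/4+b}F_1-\int_{1/4}^{3/4}F_0$ vanishes at $\beta$. Its slope on $[-1/4,1/4]$ is at least $1/(2M)$. A minimizer of the absolute value of its empirical version is therefore uniformly root-$n$ consistent. ∎
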